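# Forall-exist integer programs with few constraints: a quadratic exponent is necessary and sufficient

Claude

*Autonomous unpublished manuscript*

## Abstract

We study statements saying that an integer program with $m$ constraints is feasible for every right-hand side from a given family. Let $\Delta$ bound the absolute values of the entries of the constraint matrix. When the variables are only required to be nonnegative, Bach, Eisenbrand, Rothvoss, and Weismantel decide such statements in time $(m\Delta)^{O(m^2)}$. The known lower bounds have an exponent that is essentially linear in $m$. We close this gap and extend the algorithm.

- The running time $(m\Delta)^{O(m^2)}$ remains achievable under arbitrary variable bounds, under the local constraints of combinatorial $n$-fold programs, and, with randomization, under a linear matroid constraint.
- Under the Exponential Time Hypothesis, neither time $2^{o(m^2\log m)}$ for $\Delta=1$ nor time $f(m)\cdot\Delta^{o(m^2)}$ is possible, even when the right-hand sides range over a box.

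The algorithm builds on an idea of Cslovjecsek, Koutecký, Lassota, Pilipczuk, and Polak: within a residue class, feasibility depends only on the inequalities that are nearly tight. We show that the slacks of at most $m$ such inequalities suffice. The lower bound stores a truth assignment in $\Theta(m)$ numbers of the same magnitude as these slacks.

## 1 Introduction

A *forall-exist statement* has the form
$$\forall\,\xi\in Q\cap\mathbb Z^p\quad \exists\,x\in X:\qquad Wx=A\xi. \tag{1}$$
Here $Q$ is a rational polytope given by inequalities, $X\subseteq\mathbb Z^n$, and $W$ and $A$ are integer matrices with $m$ rows. The entries of $W$ have absolute value at most $\Delta\ge1$. The numbers describing $A$ and $Q$ may be arbitrarily large. One can think of $\xi$ as a demand chosen by an adversary and of $x$ as a plan that must meet it exactly.

The *standard form* is the case where $X=\mathbb Z_{\ge0}^n$ and $A$ is the identity. It asks whether the integer cone of $W$ contains all integer points of $Q$. By splitting variables and adding slacks, it also captures the *inequality form*
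$$\forall\,b\in Q\cap\mathbb Z^m\quad\exists\,x\in\mathbb Z^n:\qquad Wx\le b. \tag{2}$$

Kannan [14] and Eisenbrand and Shmonin [8] decide (2) in polynomial time in fixed dimension. Bach, Eisenbrand, Rothvoss, and Weismantel [1] gave a pseudopolynomial algorithm with running time $(m\Delta)^{O(m^2)}$, which also applies to general convex sets $Q$. To our knowledge, two questions have remained open.

The first is whether the exponent $m^2$ is necessary. The algorithm of [1] decomposes the space of right-hand sides, but the size of a decomposition does not limit other algorithms. The known running-time lower bounds come from the case of a single right-hand side. There, Knop, Pilipczuk, and Wrochna [16] exclude time $2^{o(m\log m)}$ under the Exponential Time Hypothesis (ETH), and time $(m\Delta)^{O(m)}$ is achievable [9].

A similar exponent $m^2$ occurs for a single right-hand side with bounded variables [9], and Rohwedder and Węgrzycki [20] postulated that it is necessary. Yet Chen, Mao, and Zhang [2] recently reduced the exponent of $\Delta$ to $2m+\varepsilon$ for every fixed $m$. One might hope for the same improvement for (1).

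The second question is what happens when the variables have bounds. After merging equal columns there can be $(2\Delta+1)^m$ variables. Writing their bounds as additional rows makes the running time of [1] doubly exponential in $m$.

**Our contribution.** We answer both questions. Our algorithm handles three kinds of sets $X$:

- **(a)** boxes $\{x\in\mathbb Z^n: l\le x\le u\}$, with possibly infinite bounds;
- **(b)** combinatorial $n$-fold constraints $\{x\in\mathbb Z^n_{\ge0}:\sum_{i\in I_k}x_i=n_k\text{ for all }k\}$, where the sets $I_k$ partition the variables;
- **(c)** the incidence vectors of the bases of a linear matroid with a given representation.

All numbers are written in binary, and $L$ denotes the bit size of the input.

**Theorem 1.1.** *In each of the cases (a), (b), and (c), statement (1) can be decided in time $(2m\Delta)^{O(m^2)}\cdot(2p)^{O(p)}\cdot L^{O(1)}$. The algorithm is deterministic in cases (a) and (b), and randomized with bounded error in case (c).*

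**Theorem 1.2.** *Assume ETH. Even if $Q$ is an axis-parallel box, statements in standard form cannot be decided*

1. *in time $2^{o(m^2\log m)}\cdot L^{O(1)}$ for $\Delta=1$; or*
2. *in time $f(m)\cdot\Delta^{o(m^2)}\cdot L^{O(1)}$, for any function $f$.*

Thus the dependence on both $m$ and $\Delta$ is optimal up to a constant factor in the exponent. Theorem 1.2 also holds for binary variables, and hence in all three cases of Theorem 1.1 (Remark 5.4). Together with [2], this shows that the universal quantifier raises the exponent of $\Delta$ from linear to quadratic.

The inequality form is more restrictive, because sign constraints count as rows. The quadratic exponent is needed there too.

**Theorem 1.3.** *Assume ETH. Statements of the form (2) cannot be decided in time $2^{o(m^2)}\cdot L^{O(1)}$, even for $\Delta=1$ and $n=O(m)$.*

Here a factor of $\log m$ in the exponent separates the lower bound from the upper bound. We do not close this gap.

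**Earlier techniques.** Cslovjecsek et al. [4] proved that an integer cone agrees with a polyhedron on each residue class modulo a suitable integer. Their proof separates the facet inequalities that are *tight* at a point, meaning that their slack is small, from the others. Only the exact slacks of the tight inequalities matter. Periodicity results of this kind were developed further in [6, 18], and recently 4-block integer programming was shown to be fixed-parameter tractable [13, 17]. Dhar, Randolph, and Węgrzycki [5] use residues for the existential question with polyhedral constraints on $Wx$.

The modulus obtained in [4] is doubly exponential, which is too large for Theorem 1.1. We keep the distinction between tight and non-tight inequalities, but choose the modulus separately for each face of the linear relaxation. Working modulo a basis determinant goes back to Gomory [11]. Our proximity lemma follows the method of Cook et al. [3]; for matroids, such a bound is due to Eisenbrand, Rohwedder, and Węgrzycki [7]. The enumeration of faces is in the spirit of Onn and Rothblum [19]. In the lower bounds we emulate large entries by small ones, as was done in different ways in [4, 16].

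## 2 Overview

### 2.1 The algorithm

In all three cases, $X$ can be viewed as the set of integer points of a base polytope. We cover $\mathbb Z^m$ by $(2m\Delta)^{O(m^2)}$ *cells*, each the intersection of a polyhedron with a residue class, so that feasibility is constant on every cell. It then suffices to test one right-hand side in each cell that the adversary can reach.

Let $b$ be a right-hand side with a fractional solution $y$. We can choose $y$ in one of $(2m\Delta)^{O(m^2)}$ faces of dimension at most $m$. If $b$ has an integer solution, then it has one within distance $\rho=(2m\Delta)^{O(m)}$ of $y$.

Call an inequality tight if its slack at $y$ is below $\rho$. Move $y$ within its face by an integer vector, keeping the tight slacks fixed and the other slacks at least $\rho$. The nearby integer solution can be moved by the same vector, and it stays feasible.

Since the face has dimension at most $m$, at most $m$ tight slacks determine all the tight slacks. Each takes one of $(2m\Delta)^{O(m)}$ values, which gives the bound on the number of cells.

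### 2.2 The lower bounds

The algorithm records up to $m$ numbers of $O(m\log(2m\Delta))$ bits each. We show that a program can depend on that much information in a computationally hard way.

The adversary writes $\ell=\Theta(m)$ *words*, each with $\ell$ digits in base $\ell\Delta$. These encode a truth assignment. The program is feasible if and only if some clause of a given formula is falsified.

Extracting the digits of one word takes $O(\ell)$ constraints, so we cannot afford to do it for all words. Instead, the program first selects a word and then extracts its digits. The selection needs one large multiple of the form $M(J-j)^2$ for each word $j$, where $J$ is the selected index. All of these are linear expressions in just two large variables, $MJ$ and $MJ^2$. This keeps the number of constraints linear in $\ell$.

## 3 Preliminaries

For $y\in\mathbb R^T$ and $S\subseteq T$, we write $y(S)=\sum_{i\in S}y_i$. The unit vectors are denoted by $e_i$. A *cell* is a set $(r+\delta\mathbb Z^m)\cap R$, where $r\in\mathbb Z^m$, $\delta$ is a positive integer, and $R$ is a rational polyhedron.

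**Determinants.** Put $\Gamma=(2m\Delta)^m$. Consider an integer matrix with $m$ rows and entries of absolute value at most $2\Delta$. Its subdeterminants have absolute value at most $\Gamma$. By Cramer's rule, every support-minimal dependency among its columns can be scaled to an integer vector with at most $m+1$ nonzero entries, each of absolute value at most $\Gamma$.

**Base polytopes.** Let $f:2^T\to\mathbb Z$ be submodular with $f(\emptyset)=0$. Define
$$P_f=\{y\in\mathbb R^T: y(S)\le f(S)\text{ for all }S\subseteq T,\ y(T)=f(T)\},\qquad B_f=P_f\cap\mathbb Z^T.$$
We use two standard facts; see [10].

- *Greedy algorithm.* For every ordering of $T$, the vector satisfying $y(S)=f(S)$ for all prefixes $S$ lies in $B_f$. It maximizes over $P_f$ every linear function whose coefficients are non-increasing in this ordering.
- *Aggregation.* Partition $T$ into classes, and let $\bar f$ assign to a set of classes the value of $f$ on their union. Then $B_{\bar f}$ is exactly the set of vectors of class sums of points of $B_f$.

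**Known algorithms.** Integer programs with $k$ variables can be solved in time $k^{O(k)}L^{O(1)}$ [14]. For a single $b$, membership $b\in WX$ can be decided in time $(2m\Delta)^{O(m^2)}L^{O(1)}$. This is shown in [9] for case (a), in [15] for case (b), and in [7] for case (c), where the algorithm is randomized.

**ETH.** The hypothesis says that for some $\varepsilon>0$, 3-SAT on $\nu$ variables has no algorithm running in time $O(2^{\varepsilon\nu})$. By the Sparsification Lemma [12], it also excludes time $2^{o(\nu+\gamma)}$, where $\gamma$ is the number of clauses.

## 4 Deciding forall-exist statements

Throughout this section, $f$ is an integer submodular function on $T=\{1,\dots,t\}$ with $f(\emptyset)=0$. The matrix $W$ has pairwise distinct columns $w_1,\dots,w_t$, so $t\le(2\Delta+1)^m$. We prove the following structural statement and then derive Theorem 1.1 from it.

**Theorem 4.1 (Reduction to cells).** *Given $W$ and an evaluation oracle for $f$ whose values have at most $L$ bits, one can compute in time $(2m\Delta)^{O(m^2)}L^{O(1)}$ a family of $(2m\Delta)^{O(m^2)}$ cells covering $\mathbb Z^m$, each of which is contained in $WB_f$ or disjoint from it.*

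### 4.1 Proximity

Set $\rho=2t^2(m+1)^2\Gamma$. Note that $\rho=(2m\Delta)^{O(m)}$.

**Lemma 4.2.** *If $y\in P_f$ and $Wy\in WB_f$, then there is $z\in B_f$ with $Wz=Wy$ and $\|z-y\|_1\le\rho$.*

*Proof.* Choose $z\in B_f$ with $Wz=Wy$ minimizing $\|z-y\|_1$. Let $v=y-z$, and let $T^+$ and $T^-$ be the sets of coordinates where $v$ is positive and negative, respectively.

The function $s(S)=f(S)-z(S)$ is nonnegative and submodular, with $s(\emptyset)=s(T)=0$. For $i\in T^+$ and $j\in T^-$, let $S_{ij}$ minimize $s$ among the sets containing $i$ but not $j$. Put $\kappa_{ij}=s(S_{ij})$. Then
$$z+\theta(e_i-e_j)\in P_f\qquad\text{for }0\le\theta\le\kappa_{ij}. \tag{3}$$

We first show that
$$v=\sum_{i\in T^+,\,j\in T^-}\alpha_{ij}(e_i-e_j)\qquad\text{for some }0\le\alpha_{ij}\le\kappa_{ij}. \tag{4}$$
This is a transportation problem, and it is balanced because $v(T)=0$. By the max-flow min-cut theorem, it suffices to check that for all $U\subseteq T^+$ and $U'\subseteq T^-$,
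$$v(U)+v(T^-\setminus U')\le\sum_{i\in U,\,j\in U'}\kappa_{ij}.$$
Let $S=\bigcup_{i\in U}\bigcap_{j\in U'}S_{ij}$, where an empty intersection is $T$. This set contains $U$ and avoids $U'$. So the left-hand side is at most $v(S)$, and $v(S)\le s(S)$ because $y\in P_f$. Since $s$ is nonnegative and submodular, its value on the union or intersection of two sets is at most the sum of its values on them. Hence $s(S)$ is at most the right-hand side, which proves (4).

As $Wv=0$, the vector $\alpha$ lies in the cone $\{\beta\ge0:\sum\beta_{ij}(w_i-w_j)=0\}$. Its extreme rays are support-minimal dependencies. By Carathéodory's theorem, $\alpha=\sum_k\lambda_kg^k$ with at most $t^2$ terms and $\lambda_k\ge0$. Here each $g^k$ is a nonzero integer vector of the cone with at most $m+1$ nonzero entries, each at most $\Gamma$.

Suppose that some $\lambda_k\ge m+1$, and write $g=g^k$. Then $(m+1)g\le\alpha$. By (3), all points $z+(m+1)g_{ij}(e_i-e_j)$ lie in $P_f$. The point
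$$z'=z+\sum_{i,j}g_{ij}(e_i-e_j)$$
is an average of $m+1$ points, each of this form or equal to $z$. Thus $z'\in B_f$ and $Wz'=Wz$. Since $0\ne g\le\alpha$, the point $z'$ is strictly closer to $y$ than $z$ is, a contradiction.

Hence all $\lambda_k<m+1$, and $\|v\|_1=2\|\alpha\|_1\le\rho$. ∎

### 4.2 Low-dimensional faces

Let $\mathcal T=(T_1,\dots,T_q)$ be an ordered partition of $T$. Write $T_{<k}$ and $T_{\le k}$ for the unions of the corresponding initial parts. Define
$$V_{\mathcal T}=\{y\in\mathbb R^T:y(T_{\le k})=f(T_{\le k})\text{ for all }k\},\qquad F_{\mathcal T}=V_{\mathcal T}\cap P_f.$$
The direction space of $V_{\mathcal T}$ has a *standard basis*, consisting of the vectors $e_i-e_j$ where $j$ is the first element of a part and $i$ is another element of that part.

We call $\mathcal T$ *thin* if $W$ is injective on $V_{\mathcal T}$. In that case $\dim V_{\mathcal T}=\sum_k(|T_k|-1)\le m$.

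**Lemma 4.3.** *In time $(2m\Delta)^{O(m^2)}$ one can compute at most $(t^2+1)^m$ thin ordered partitions $\mathcal T$ such that the sets $WF_{\mathcal T}$ cover $WP_f$.*

*Proof.* Put $G=(m+1)\Gamma+1$ and $c_i=G^i$. For $\mu\in\mathbb R^m$, let $\mathcal T(\mu)$ group the elements of $T$ by the value $c_i-\langle\mu,w_i\rangle$, in increasing order. By the greedy algorithm, $F_{\mathcal T(\mu)}$ is the set of minimizers of $\langle c-W^{\top}\mu,y\rangle$ over $P_f$.

Every $\mathcal T(\mu)$ is thin. Otherwise the images of the standard basis under $W$ have a support-minimal dependency. It gives a nonzero integer vector $h$ with $Wh=0$, with $h(T_k)=0$ for all $k$, and with $\|h\|_\infty\le(m+1)\Gamma<G$. Then $\langle c,h\rangle=\langle c-W^\top\mu,h\rangle=0$. But $\sum_ih_iG^i\ne0$, as one sees from the lowest nonzero term.

Now consider the arrangement of the hyperplanes
$$\{\mu:\ c_i-\langle\mu,w_i\rangle=c_j-\langle\mu,w_j\rangle\},\qquad i\ne j.$$
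For each set of at most $m$ of them with nonempty intersection, pick a point $\mu$ of the intersection and output $\mathcal T(\mu)$.

To verify the covering property, let $b\in WP_f$, and let $y$ minimize $\langle c,y\rangle$ subject to $y\in P_f$ and $Wy=b$. By linear programming duality, the function
$$\mu\mapsto\langle\mu,b\rangle+\min_{y'\in P_f}\langle c-W^\top\mu,y'\rangle$$
attains its maximum, and $y\in F_{\mathcal T(\mu)}$ for every maximizer $\mu$. By the greedy algorithm, this function is affine on each closed region of the arrangement. Its maximum is therefore attained on an entire minimal face of some region. Such a face is an intersection of at most $m$ of the hyperplanes, so we have picked a maximizer. ∎

### 4.3 Reduction to cells

Fix a thin ordered partition, and abbreviate $V=V_{\mathcal T}$ and $F=F_{\mathcal T}$. For $S\subseteq T_k$, define the *local slack*
$$\sigma_{k,S}(y)=f(T_{<k}\cup S)-f(T_{<k})-y(S).$$
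On $V$, this is the slack of the inequality of $P_f$ for the set $T_{<k}\cup S$. It vanishes on $V$ when $S=\emptyset$ or $S=T_k$. The number of remaining local slacks is $\sum_k(2^{|T_k|}-2)\le2^{m+1}$.

Local slacks determine all other slacks. For every $U\subseteq T$ we have
$$f(U)-y(U)=\eta(U)+\sum_k\sigma_{k,U\cap T_k}(y), \tag{5}$$
where $\eta(U)$ does not depend on $y$. Explicitly,
$$\eta(U)=\sum_k\Big(\big[f(U\cap T_{\le k})-f(U\cap T_{<k})\big]-\big[f(T_{<k}\cup(U\cap T_k))-f(T_{<k})\big]\Big).$$
Each summand is nonnegative by submodularity, so $\eta(U)\ge0$. In particular, $F$ consists of the points of $V$ at which all local slacks are nonnegative.

The next lemma is our counterpart of the comparison of tight functionals in [4].

**Lemma 4.4 (Transfer Lemma).** *Let $y,y'\in F$ with $y'-y\in\mathbb Z^T$. Suppose that every local slack is either equal at $y$ and $y'$, or at least $\rho$ at both. Then $Wy\in WB_f$ if and only if $Wy'\in WB_f$.*

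*Proof.* By symmetry, assume $Wy\in WB_f$. Take $z$ from Lemma 4.2 and put $z'=z+y'-y$. This vector is integral, $Wz'=Wy'$, and $z'(T)=f(T)$. It remains to check that $z'(U)\le f(U)$ for every $U\subseteq T$.

If all local slacks appearing in (5) agree at $y$ and $y'$, then $y'(U)=y(U)$. Hence $z'(U)=z(U)\le f(U)$.

Otherwise one of them is at least $\rho$ at $y'$, and (5) gives $f(U)-y'(U)\ge\rho$. Since $\|z'-y'\|_1=\|z-y\|_1\le\rho$, we again obtain $z'(U)\le f(U)$. ∎

*Proof of Theorem 4.1.* We cover the integer points inside and outside $WP_f$ separately.

**Points inside.** Fix a partition from Lemma 4.3, and let $d=\dim V$. The images of the standard basis under $W$ form a matrix of rank $d$. Let $\delta\le\Gamma$ be the absolute determinant of one of its nonsingular $d\times d$ submatrices, with $\delta=1$ if $d=0$. The space $V$ contains an integer point. So Cramer's rule gives, for $y,y'\in V$,
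$$Wy\in\mathbb Z^m\ \Rightarrow\ \delta y\in\mathbb Z^T,\qquad\quad W(y'-y)\in\delta\mathbb Z^m\ \Rightarrow\ y'-y\in\mathbb Z^T. \tag{6}$$

Enumerate all choices of:

- a residue $r\in\{0,\dots,\delta-1\}^m$;
- a set $\mathcal G$ of at most $m$ local slacks $\sigma_{k,S}$ with $\emptyset\ne S\ne T_k$; and
- a value $a_\sigma\in\frac1\delta\mathbb Z\cap[0,\rho)$ for each $\sigma\in\mathcal G$.

Let $V'=\{y\in V:\sigma(y)=a_\sigma\text{ for all }\sigma\in\mathcal G\}$, and discard the choice if $V'$ is empty. Let $R$ consist of those $y\in V'\cap F$ at which every local slack that is non-constant on $V'$ is at least $\rho$. Output the cell $(r+\delta\mathbb Z^m)\cap WR$. Since $W$ is injective on $V$, Gaussian elimination yields a description of $WR$ by $2^{O(m)}$ inequalities.

Any two points of this cell have preimages $y,y'\in R$, and $y'-y$ is integral by (6). Each local slack is either constant on $V'$ or at least $\rho$ at both points. By Lemma 4.4, the cell is contained in $WB_f$ or disjoint from it.

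Now let $b\in WP_f\cap\mathbb Z^m$. By Lemma 4.3, $b=Wy$ with $y\in F$ for one of our partitions. Call a local slack *tight* if it is smaller than $\rho$ at $y$. Restrict the linear parts of the tight slacks to the direction space of $V$, and choose tight slacks $\mathcal G$ whose linear parts form a basis of their span. Then $|\mathcal G|\le m$.

Put $a_\sigma=\sigma(y)$, which lies in $\frac1\delta\mathbb Z$ by (6), and $r=b\bmod\delta$. Every tight slack is constant on the resulting space $V'$. Therefore $y\in R$, and $b$ lies in the corresponding cell.

The number of cells produced is at most
$$(t^2+1)^m\cdot\Gamma^m\cdot(2^{m+1}+1)^m\cdot(\Gamma\rho+1)^m=(2m\Delta)^{O(m^2)}.$$

**Points outside.** Consider the arrangement of linear hyperplanes in $\mathbb R^m$ whose normals are the vectors $w_i-w_j$ and the unit vectors. Its closed regions are pointed cones. By the greedy algorithm, the function
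$$\psi(h)=\max_{y\in P_f}\langle h,Wy\rangle$$
is linear on each of them.

Every extreme ray of a region is orthogonal to $m-1$ independent normals. So we can compute a set $\mathcal N$ of at most $2(t^2+m)^{m-1}$ integer vectors that generate all these rays.

If $b\notin WP_f$, then $\langle h,b\rangle>\psi(h)$ for some $h$. By linearity on the region containing $h$, the same holds for some $h\in\mathcal N$. For such $h$, the value $\psi(h)$ is an integer and is computed greedily. Hence the cells
$$\{b\in\mathbb Z^m:\langle h,b\rangle\ge\psi(h)+1\},\qquad h\in\mathcal N,$$
cover the remaining points and are disjoint from $WB_f$.

Each cell is constructed in time $(2m\Delta)^{O(m)}L^{O(1)}$, which gives the claimed running time. ∎

### 4.4 Algorithm for forall-exist statements

*Proof of Theorem 1.1.* We first express $WX$ through a base polytope.

In case (a), all relevant right-hand sides have polynomial bit size, because $Q$ is bounded. A feasible integer program has a solution of polynomial bit size [21, Corollary 17.1b]. So infinite bounds can be replaced by finite ones of polynomial bit size. If $l\le u$ fails, then $X$ is empty and we only test whether $Q$ contains an integer point.

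Otherwise, add a variable $x_0=-\sum_ix_i$ with a zero column. The extended box is $B_f$ for
$$f(S)=\begin{cases}u(S)&\text{if }0\notin S,\\-l(\{1,\dots,n\}\setminus S)&\text{if }0\in S.\end{cases}$$
This function is submodular, being the sum of the functions that define the segments $[l_i,u_i]\cdot(e_i-e_0)$.

In case (b), take $f(S)=\sum_{k:\,S\cap I_k\ne\emptyset}n_k$. In case (c), take the rank function of the matroid.

In every case $f$ can be evaluated in polynomial time. Aggregating variables with equal columns does not change the set of feasible right-hand sides, so Theorem 4.1 applies.

For each resulting cell $(r+\delta\mathbb Z^m)\cap R$, solve the integer program
$$\xi\in Q\cap\mathbb Z^p,\qquad v\in\mathbb Z^m,\qquad A\xi=r+\delta v,\qquad A\xi\in R.$$
It has $m+p$ variables. If it has a solution, test whether $A\xi\in WX$ using the appropriate algorithm from Section 3. Accept if and only if all tests succeed.

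The cells cover $\mathbb Z^m$ and feasibility is constant on each of them, so the answer is correct. In case (c), we repeat each test often enough to make the total error probability at most $1/3$. Since $(m+p)^{O(m+p)}\le(2m)^{O(m)}(2p)^{O(p)}$, the running time is as claimed. ∎

## 5 Lower bounds

Fix $\Delta\ge1$ and a power of two $\ell\ge2$. Put
$$K=\ell\Delta,\qquad M=K^\ell.$$
A *word* is an integer in $[0,M)$. It has $\ell$ digits in base $K$, numbered from $0$.

We build systems of linear equations and inequalities over integer variables, with arbitrary integer constants on the right-hand sides. A system is *small* if it has $O(\ell)$ variables and constraints, and each constraint either has coefficients in $\{-2,\dots,2\}$ or is a *scaling equation* $v=Ku$. All constants hidden in $O(\cdot)$ are absolute.

### 5.1 Emulating large entries

**Lemma 5.1.** *A small system can be converted into a system with $O(\ell)$ variables and constraints and with coefficients of absolute value at most $\Delta$, whose projection to the original variables is the original solution set. The new constraints have right-hand side zero, and the retained constraints keep their right-hand sides.*

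*Proof.* To remove a coefficient $\pm2$, introduce a copy of the variable and use each of the two with coefficient $\pm1$.

Split the scaling equations into $O(1)$ batches of exactly $\ell$ equations, padding with dummy ones. Write a batch as $v=Ku$, where $u$ is a vector of $\ell$ fresh copies of the scaled variables. Let $H$ be the Sylvester–Hadamard matrix of order $\ell$. Its entries are $\pm1$, and $H^2=\ell I$. Replace the batch by
$$u'=Hu,\qquad u''=Hu',\qquad v=\Delta u''.$$
These $3\ell$ equations determine integer vectors $u'$ and $u''$, and they force $v=\Delta\ell u=Ku$. ∎

### 5.2 Reading a digit

**Lemma 5.2 (Selection).** *There is a small system containing variables $Y_0,\dots,Y_{\ell-1},J,Y$ with the following property. An assignment to these variables in which all $Y_j$ are words extends to a solution if and only if $0\le J<\ell$ and $Y=Y_J$.*

*Proof.* Start with
$$1\ge\tau_1\ge\dots\ge\tau_{\ell-1}\ge0,\qquad J=\sum_j\tau_j.$$
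This is solvable exactly when $0\le J<\ell$, and it forces $\tau_j=1$ precisely for $j\le J$. Add
$$\pi_j=\sum_{k\ge j}\tau_k\quad(1\le j<\ell),\qquad N=2\sum_j\pi_j-J.$$
Then $\sum_j\pi_j=J(J+1)/2$, so $N=J^2$.

Two chains of $\ell$ scaling equations each define $U=MJ$ and $U'=MN$. The equations $V_0=0$ and $V_{j+1}=V_j+2U$ then define $V_j=2jMJ$. Finally, for $0\le j<\ell$, add the two inequalities
$$\pm(Y-Y_j)-U'+V_j\le Mj^2.$$
Together they say that $|Y-Y_j|\le M(J-j)^2$.

For $j=J$, this forces $Y=Y_J$. For $j\ne J$, it then holds automatically, because two words differ by less than $M$. ∎

**Lemma 5.3 (Reading).** *There is a small system $\mathrm{Read}(Y_0,\dots,Y_{\ell-1};J,I;Z)$ with the following property. An assignment to the displayed variables in which all $Y_j$ are words extends to a solution if and only if $0\le J,I<\ell$ and $Z$ is digit number $I$ of $Y_J$.*

*Proof.* Use Lemma 5.2 to obtain $Y=Y_J$. Add $r_0=Y$, $r_\ell=0$, and for $0\le i<\ell$,
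$$v_i=Kr_{i+1},\qquad r_i=v_i+d_i,\qquad 0\le d_i\le K-1.$$
The unique solution has $d_0,\dots,d_{\ell-1}$ equal to the digits of $Y$. Digits are themselves words, so a second application of Lemma 5.2 gives $Z=d_I$. ∎

We call the pair $(J,I)$ the *address* of the digit.

### 5.3 Hardness of the standard form

*Proof of Theorem 1.2.* Let $\varphi$ be a 3-CNF formula with $\nu$ variables and at least one clause. By repeating literals, we may assume that each clause has exactly three. Suppose that
$$\nu\le\ell^2\lfloor\log_2K\rfloor. \tag{7}$$
Assign to each variable of $\varphi$ an address and one of the $\lfloor\log_2K\rfloor$ lowest bit positions, with different variables receiving different combinations. Then every tuple of words $y=(y_0,\dots,y_{\ell-1})$ encodes a truth assignment, and every truth assignment is encoded by some tuple.

Begin with the equations $Y_j=y_j$ and the three systems
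$$\mathrm{Read}(Y_0,\dots,Y_{\ell-1};J_a,I_a;Z_a),\qquad a=1,2,3.$$

Next we force these systems to read a falsified clause. A *record* is a tuple $(j_a,i_a,z_a)_{a=1,2,3}$ for which there is a clause such that, for each $a$:

- $(j_a,i_a)$ is the address of the variable in the $a$-th literal of the clause; and
- $z_a\in[0,K)$ is a digit value whose relevant bit makes this literal false.

There are at most $|\varphi|K^3$ records. Introduce a nonnegative integer variable $\lambda_\omega$ for each record $\omega$, and impose $\sum_\omega\lambda_\omega=1$.

Every entry of a record lies in $[0,\ell\Delta)$, so we can write it as a sum of $\ell$ integers from $[0,\Delta]$. Consider one of the nine positions of a record, and let $c_1(\omega),\dots,c_\ell(\omega)$ be the summands of the entry of $\omega$ at this position. Introduce equations
$$E_k=\sum_\omega c_k(\omega)\lambda_\omega\qquad(1\le k\le\ell),$$
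and equate $\sum_kE_k$ with the corresponding variable among $J_a,I_a,Z_a$. Doing this for all nine positions takes $O(\ell)$ equations with coefficients of absolute value at most $\Delta$.

These equations say exactly that $(J_a,I_a,Z_a)_{a=1,2,3}$ is a record. By Lemma 5.3, the whole system is feasible if and only if the assignment encoded by $y$ falsifies a clause.

Apply Lemma 5.1 to the three reading systems. Then add slack variables to the inequalities, and write each unrestricted variable as a difference of two nonnegative ones. The result is a system $Wx=b$, $x\ge0$, with $\ell\le m=O(\ell)$ rows and entries of absolute value at most $\Delta$. The conditions $\lambda_\omega\ge0$ use no rows.

Exactly $\ell$ coordinates of $b$ are the numbers $y_j$, and the rest are constants. Let $Q$ be the box in which the former range over $[0,M-1]$ and the latter are fixed. Then statement (1) is true if and only if $\varphi$ is unsatisfiable. The construction takes time polynomial in $|\varphi|$ and $K$.

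For the first assertion, set $\Delta=1$, and let $\ell$ be the least power of two satisfying (7). Then $m^2\log m=O(\nu)$, and the instance has size polynomial in $|\varphi|$. An algorithm running in time $2^{o(m^2\log m)}L^{O(1)}$ would solve 3-SAT in time $2^{o(\nu)}$.

For the second assertion, suppose there is an algorithm running in time $f(m)\Delta^{g(m)}L^{O(1)}$ with $g(m)=o(m^2)$. Fix $\ell$ and set $\Delta=2^{\lceil\nu/\ell^2\rceil}$, so that (7) holds. Now $m$ depends only on $\ell$. For a constant $c$ independent of $\ell$, we solve 3-SAT in time
$$O_\ell\!\left(2^{(g(m)+c)\nu/\ell^2}\cdot|\varphi|^{c}\right).$$
Since $m=\Theta(\ell)$, the coefficient $(g(m)+c)/\ell^2$ tends to zero as $\ell$ grows. A sufficiently large fixed $\ell$ contradicts ETH. ∎

**Remark 5.4.** In the system above, the words and the chosen record determine all variables up to the splitting of signs. So every feasible right-hand side in $Q$ has a solution with entries at most $K^{O(\ell)}$. Replace each variable by that many binary variables with the same column.

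This multiplies the instance size by $K^{O(\ell)}$. The factor is $2^{o(\nu)}$ in the first argument and $O_\ell(2^{O(\nu/\ell)})$ in the second, so both arguments remain valid. Hence Theorem 1.2 holds for $X=\{0,1\}^n$. Pairing each binary variable with a new zero column turns this set into an instance of (b), and also into the set of bases of a partition matroid. Randomized algorithms are excluded in the same way under the randomized version of ETH.

### 5.4 Hardness of the inequality form

In the inequality form we cannot afford one sign constraint per record. We therefore store the formula in the right-hand side as well.

*Proof of Theorem 1.3.* Let $\varphi$ have $\nu$ variables and $\gamma\ge1$ clauses of three literals each. Set $\Delta=1$, and let $\ell\ge2$ be the least power of two with $\ell^2\ge\nu+\gamma$. Thus $K=\ell$.

Give each variable of $\varphi$ its own address. A tuple of words $y$ encodes the assignment in which a variable is true exactly when the digit at its address is nonzero. A literal is then false exactly when this digit lies in a certain interval, namely $[0,0]$ for a positive literal and $[1,\ell-1]$ for a negative one.

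So a literal is described by four digits: the two components of its address and the two endpoints of its interval. A clause is described by twelve digits.

Assign a clause to each of the $\ell^2$ addresses, so that every clause occurs. Form twelve fixed tuples of words, where the $k$-th tuple holds at each address the $k$-th digit of the description of the clause assigned there. Introduce variables for the words of these twelve tuples and of $y$, and fix their values by equations.

The system now proceeds in three steps.

1. It chooses an address $(J,I)$ and reads it in all twelve fixed tuples. This gives an address $(J_a,I_a)$ and interval endpoints $\mathrm{lo}_a,\mathrm{hi}_a$ for $a=1,2,3$.
2. It reads the digit $Z_a$ of $y$ at the address $(J_a,I_a)$, for $a=1,2,3$.
3. It requires $\mathrm{lo}_a\le Z_a\le\mathrm{hi}_a$ for $a=1,2,3$.

This is a small system consisting of fifteen copies of Read and $O(\ell)$ further constraints. It is feasible if and only if $y$ falsifies a clause.

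Apply Lemma 5.1 and replace every equation by two inequalities. We obtain a system $Wx\le b$ with $\Theta(\ell)$ rows, $O(\ell)$ variables, and entries in $\{-1,0,1\}$. The vector $b$ consists of constants and of the pairs $(y_j,-y_j)$.

Let $Q$ be the set of these vectors for real $y\in[0,M-1]^\ell$. Its integer points correspond exactly to the tuples of words. Thus (2) holds if and only if $\varphi$ is unsatisfiable. The construction takes polynomial time and $m^2=O(\nu+\gamma)$. An algorithm running in time $2^{o(m^2)}L^{O(1)}$ would therefore contradict ETH. ∎

## References

1. E. Bach, F. Eisenbrand, T. Rothvoss, R. Weismantel. Forall-exist statements in pseudopolynomial time. *SODA*, 2025.
2. L. Chen, Y. Mao, G. Zhang. Bounded integer programming in almost $N^{2d}$ time. arXiv:2610.25955, 2026.
3. W. Cook, A. M. H. Gerards, A. Schrijver, É. Tardos. Sensitivity theorems in integer linear programming. *Mathematical Programming*, 1986.
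4. J. Cslovjecsek, M. Koutecký, A. Lassota, M. Pilipczuk, A. Polak. Parameterized algorithms for block-structured integer programs with large entries. *TheoretiCS*, article 15, 2025.
5. A. Dhar, T. Randolph, K. Węgrzycki. Integer programming with polyhedral constraints on the image. arXiv:2611.17311, 2026.
6. F. Eisenbrand, T. Rothvoss. A parameterized linear formulation of the integer hull. arXiv:2501.02347, 2025.
7. F. Eisenbrand, L. Rohwedder, K. Węgrzycki. Sensitivity, proximity and FPT algorithms for exact matroid problems. *FOCS*, 2024.
8. F. Eisenbrand, G. Shmonin. Parametric integer programming in fixed dimension. *Mathematics of Operations Research*, 2008.
9. F. Eisenbrand, R. Weismantel. Proximity results and faster algorithms for integer programming using the Steinitz lemma. *ACM Transactions on Algorithms*, 2020.
10. S. Fujishige. *Submodular Functions and Optimization*. Second edition, Elsevier, 2005.
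11. R. E. Gomory. On the relation between integer and noninteger solutions to linear programs. *PNAS*, 1965.
12. R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *Journal of Computer and System Sciences*, 2001.
13. K. Jansen, F. Ohnesorge, C. Wambsganz. A fixed-parameter algorithm for 4-block integer programming. arXiv:2609.23711, 2026.
14. R. Kannan. Minkowski's convex body theorem and integer programming. *Mathematics of Operations Research*, 1987; and Test sets for integer programs, ∀∃ sentences. *Polyhedral Combinatorics*, DIMACS, 1990.
15. D. Knop, M. Koutecký, M. Mnich. Combinatorial $n$-fold integer programming and applications. *Mathematical Programming*, 2020.
16. D. Knop, M. Pilipczuk, M. Wrochna. Tight complexity lower bounds for integer linear programming with few constraints. *ACM Transactions on Computation Theory*, 2020.
17. M. Koutecký, A. Lassota, K. Ligthart. 4-block integer programming is in FPT. arXiv:2609.26746, 2026.
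18. K. Ligthart. Value functions of separable convex integer programs are periodically convex. arXiv:2606.30330, 2026.
19. S. Onn, U. G. Rothblum. Convex combinatorial optimization. *Discrete & Computational Geometry*, 2004.
20. L. Rohwedder, K. Węgrzycki. Fine-grained equivalence for problems related to integer linear programming. arXiv:2409.03675, 2024.
21. A. Schrijver. *Theory of Linear and Integer Programming*. Wiley, 1986.
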